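# ANOMALOUS SCALING in TURBULENT ADVECTION: BEYOND the SOLUBLE MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a scalar, passive or active, advected by an arbitrary incompressible random flow, in a steady state whose dissipation survives the limit of zero diffusivity. We prove that one bound of third order forces anomalous scaling at all higher orders. The bound is Yaglom's law, read as an upper estimate, with increments replaced by local oscillations. For a rough velocity it implies $\zeta^v_p+2\zeta^\theta_p\le p-\delta(p-3)$ for every $p>3$, with an explicit $\delta>0$. If the velocity scales normally, every scalar exponent of order $p>2$ is anomalous. The flow need not be Gaussian, self-similar or decorrelated in time, and there is no small parameter. The result applies in particular to the nonlinear surface quasi-geostrophic equation. The proof uses the fact that the scalar, followed along a stochastic trajectory and timed by its own dissipation, is essentially a Brownian motion.

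## 1. Introduction

Dimensional analysis gives a simple picture of a scalar stirred by a turbulent flow. Velocity differences of size $r^\alpha$ should produce scalar differences of size $r^\beta$ with $\alpha+2\beta=1$, in every moment and independently of the size $L$ of the system [1]. Gawędzki and Kupiainen [2] tested this picture on Kraichnan's model [3], where the velocity is Gaussian and white in time. They argued that the higher correlators contain terms with anomalous exponents and amplitudes growing with $L$. They also expected the same behavior in other turbulent systems. The present note concerns that expectation.

What is known falls into three groups.

- **Special random flows.** The exponents of Kraichnan's model were computed by formal perturbation theory in [4]. Bagnara and Pappalettera [5] obtained a sharp $W^{s,p}$ threshold for its initial value problem with rough data. Armstrong and Zahedi [6] proved anomalous scaling for an elliptic problem in a self-similar random flow with a small exponent. For a time-correlated model with sweeping, anomalous dissipation and second-order regularity are proved in [7].
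- **Constructed flows.** Hess-Childs and Rowan [8] built a flow in which the scalar is intermittent. Burczak, Székelyhidi and Wu [9] built dissipating flows with uniform Hölder bounds and $\alpha+2\beta$ arbitrarily close to $1$.
- **General flows.** Eyink [10] showed that dissipation requires $\alpha+2\beta\le1$, and that the inequality becomes strict if the flux is intermittent. De Rosa, Drivas, Inversi and Isett [11], following [12], obtained explicit corrections when the dissipation is carried by a set of lower dimension.

The third group is closest to our work. Those results assume intermittency of the flux or of the dissipation and deduce anomalous exponents. We assume instead an upper bound that the normal scaling theory itself predicts, and deduce anomalous exponents from it. Thus the normal theory is inconsistent with the advection equation, by a power of $L/r$.

The upper bound is a hypothesis, and we do not prove it for Navier–Stokes flows. Also, our velocities are functions of time, so the white-noise model itself lies outside the class considered.

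Section 2 states the result. Section 3 introduces two clocks along a trajectory, one counting dissipation and the other eddy turnovers. Section 4 shows that the first clock runs unevenly on a positive fraction of all scales. Section 5 shows that nearly normal scaling would make it run evenly.

We borrow the backward martingale of the scalar from [13], the commutator formula from [14] and the time change from Palm theory [15]. Summing entropy gains over scales is a standard device in fractal geometry [16].

## 2. Scalar cascade and Obukhov–Corrsin scaling

### 2.1 Definition of the steady states

We work on the unit torus $\mathbb T^d$, $d\ge2$, so that $L=1$. For each $\nu$ in a sequence tending to zero, let $(v,\theta,f)$ be random fields, jointly stationary in time, with

$$\partial_t\theta+v\cdot\nabla\theta-\nu\Delta\theta=f,\qquad \nabla\cdot v=0. \tag{2.1}$$

At fixed $\nu$ we assume that $\theta,\nabla\theta,\nabla^2\theta$ are continuous, and that $v,f$ are continuous except for jumps at isolated times. No independence is assumed. The velocity and the source may depend on $\theta$ and on $\nu$, and $f$ may include friction.

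Brackets $\langle\cdot\rangle$ denote the average over the ensemble and over $x$. Write $\|\cdot\|_\infty$ for the supremum over $x$ at a given time. We call the family a *cascade* if, uniformly in $\nu$,

- $\epsilon=\nu\langle|\nabla\theta|^2\rangle$ is bounded away from $0$ and $\infty$;
- all moments of $\|v\|_\infty$ and $\|\theta\|_\infty$, and the second moment of $\|f\|_\infty$, are bounded.

Put $\delta_h\theta(x)=\theta(x+h)-\theta(x)$, and let $\operatorname{av}_r$ denote the mean over $|h|\le r$. The structure functions and their exponents are

$$S^\theta_p(r)=\limsup_{\nu\to0}\operatorname{av}_r\langle|\delta_h\theta|^p\rangle,\qquad \zeta_p^\theta=\liminf_{r\to0}\frac{\ln S_p^\theta(r)}{\ln r},$$

and likewise for $v$.

### 2.2 The third-order bound

Yaglom's law [1] says that the signed mean of $\delta v\,(\delta\theta)^2$ at distance $r$ is proportional to $\epsilon r$. Introduce the local oscillations and the constant

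$$U_r=\sup_{|h|\le r}|\delta_hv|,\qquad \Theta_r=\sup_{|h|\le r}|\delta_h\theta|,\qquad K=\limsup_{r\to0}\,\limsup_{\nu\to0}\frac{\langle U_r\Theta_r^2\rangle}{\epsilon\, r}. \tag{2.2}$$

The condition $K<\infty$ concerns the third order only. It allows the velocity to be intermittent, and it does not prescribe separate exponents for $v$ and $\theta$.

**Theorem.** *Consider a cascade with $K<\infty$. Let $1<m,p<\infty$ satisfy*

$$\chi\equiv1-\frac1m-\frac2p>0 .$$

*Suppose that $S^v_m(r)\le Cr^{m\alpha}$ and $S_p^\theta(r)\le Cr^{p\beta}$ for small $r$, where $0\le\alpha<1$ and $\beta\ge0$. Then*

$$\alpha+2\beta\le1-\delta\chi,\qquad \delta=\delta(K,\alpha)=\exp\Big(-\frac{2\cdot10^4\,(K+2)}{1-\alpha}\Big). \tag{2.3}$$

The constant $\delta$ does not depend on $d$, $m$ or $p$. We have made no attempt to optimize it. The consequences for the exponents are drawn in Section 5.3.

The Theorem also covers the sources used in [2]. Suppose that (2.1) has an additional term $\partial_t\Phi$, where $\Phi$ is a spatially smooth Wiener process independent of $\nu$. Put $z(t)=\int_{-\infty}^te^{-(t-t')}d\Phi(t')$. Then $\theta-z$ solves (2.1) with the source $f+z-v\cdot\nabla z+\nu\Delta z$, which obeys the required bound. The subtraction changes $\epsilon$ by $o(1)$ and increments by at most $r\|\nabla z\|_\infty$. It therefore affects neither $K$ nor the hypotheses with $\beta\le1$, which are the only ones needed.

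### 2.3 An example

The following example is not used in the proof. It shows that the hypotheses can be met and that the dependence of (2.3) on $\chi$ is the right one.

The planar mixer of [17] is a smooth solution of the transport equation that passes through stages $n=0,1,\dots$. In stage $n$ the scalar has zero mean and unit $L^2$ norm. Its derivatives of order $j\ge0$ are $O(5^{jn})$, and its $H^{-1}$ norm is $O(5^{-n})$. Fix $0<s<1$ and let stage $n$ last for the time $t_n=5^{-(1-s)n}$. The velocity is then $O(5^{-sn})$, with gradient $O(5^{(1-s)n})$.

Run the stages $n\le N$ with $\nu=5^{-2N}t_N^{-1/2}$ and $f=-\nu\Delta\theta$. Next set $v=f=0$ for a unit time, during which diffusion removes almost all the variance. Finally restore the initial profile by a bounded source, with $v=0$. Periodic repetition with a random phase gives a cascade, and

$$\langle U_r\Theta_r^2\rangle\le C\sum_n5^{-n}\min(1,5^nr)^3\le Cr .$$

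Similar sums give $S_m^v\le Cr^{ms+1-s}$ and $S_p^\theta\le Cr^{1-s}$. These exponents satisfy $\alpha+2\beta=1-(1-s)\chi$.

## 3. Lagrangian picture

We multiply $\theta$ and $f$ by a constant so that $2\epsilon=1$. This preserves $K$ and all the hypotheses.

### 3.1 Stochastic trajectories

Given the fields, consider the diffusion in the reversed time $s=-t$,

$$dX_s=-v(-s,X_s)\,ds+\sqrt{2\nu}\,dW_s .$$

By incompressibility it preserves Lebesgue measure. We may therefore define it for all real $s$, with $X_s$ uniformly distributed given the fields. The joint law $P$ of the fields and the trajectory is invariant under the time shifts $\pi_s$.

For a field $g$ write $g_s=g(-s,X_s)$, so that $E_Pg_s=\langle g\rangle$. Itô's formula and (2.1) give

$$d\theta_s=-f_s\,ds+dM_s,\qquad dM_s=\sqrt{2\nu}\,(\nabla\theta)_s\cdot dW_s,\qquad M_0=0. \tag{3.1}$$

Given the fields and $X_0$, the process $M$ is a continuous martingale for $s\ge0$. Its quadratic variation is the dissipation met along the way,

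$$A_s=\int_0^s e_{s'}\,ds',\qquad e=2\nu|\nabla\theta|^2,\qquad\langle e\rangle=1 .$$

### 3.2 The dissipation clock

Let $Q=e_0P$. Under this probability measure the starting point is chosen in proportion to the dissipation. The density depends only on the fields and on $X_0$, so $W$ is still a Brownian motion for $s\ge0$. Define

$$T(a)=\inf\{s:A_s>a\},\qquad a\in\mathbb R .$$

For $a>0$ this is the time needed to dissipate the amount $a$.

**Proposition 1.** *Under $Q$, the times $T(a)$ are finite, $T(0)=0$, and the shifts $\pi_{T(a)}$ preserve $Q$. For every stationary field $g\ge0$ and every $a>0$,*

$$E_Q\int_0^{T(a)}g_s\,ds\le a\langle g\rangle. \tag{3.2}$$

*The process $B_a=M_{T(a)}$, $a\geq 0$, is a standard Brownian motion independent of the fields and of $X_0$.*

*Proof.* By stationarity, the left side of (3.2) equals

$$\int_0^\infty E_P\big[e_0\,g_s\,1_{A_s\le a}\big]ds=E_P\Big[g_0\int_0^\infty e_{-s}\,1_{-A_{-s}\le a}\,ds\Big].$$

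The inner integral is at most $a$, which proves (3.2). The choice $g=1$ shows that $T(a)$ is finite. Negative $a$ are treated in the same way. Since $e_0>0$ almost surely under $Q$, we have $T(0)=0$.

For a functional $F$, stationarity gives

$$S\,E_QF=E_P\int_0^SF\circ\pi_s\,dA_s=E_P\int_0^{A_S}F\circ\pi_{T(u)}\,du. \tag{3.3}$$

Replacing a bounded $F$ by $F\circ\pi_{T(a)}$ replaces $T(u)$ by $T(u+a)$. This changes the right side by at most $2|a|\sup|F|$. Dividing by $S$ and letting $S\to\infty$ proves the invariance.

The last statement is the Dambis–Dubins–Schwarz theorem [18, Theorem V.1.6], applied given the fields and $X_0$. It says that a continuous local martingale with infinite total quadratic variation becomes a Brownian motion when timed by that variation. ∎

### 3.3 The turnover clock

For a radius $r$ put

$$u^r=\frac{U_r+r^2}{r}\ \ge r,$$

and define $\tau_r(c)$ by $\int_0^{\tau_r(c)}u^r_s\,ds=c$. Thus $\tau_r(c)\le c/r$ is the time taken by $c$ turnovers at scale $r$.

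Fix $\mu>0$ with $\mu\langle\|f\|_\infty\rangle\le1$ for all $\nu$, and set

$$g^r=u^r\big(\Theta_r^2+\nu\|\theta\|_\infty^2\big)+\mu\|f\|_\infty .$$

By (2.2) and the moment bounds, there is a dyadic $r_0\le1$ such that, for each $r\le r_0$ and all sufficiently small $\nu$,

$$\langle g^r\rangle\le K_1\equiv K+2 . \tag{3.4}$$

This is the only use of the third-order bound. Define the random variables

$$a_r=A_{\tau_r(1/4)},\qquad a_r^-=A_{\tau_r(1/8)},\qquad G_r=\int_0^{\tau_r(1/2)}g_s^r\,ds .$$

Since $u^{r/2}\le2u^r$, we have $a_{r/2}\ge a_r^-$.

Fix a dyadic $r_*=2^{-n}<r_0$ and a number $\lambda\ge1$. Call a level $a>0$ *good* for the trajectory if some dyadic $r\in(r_*,r_0]$ satisfies

$$a<a_r\qquad\text{and}\qquad G_r\le\lambda a . \tag{3.5}$$

Roughly, the amount $a$ is then dissipated within one turnover of an eddy across which the scalar varies by $O(\sqrt{\lambda a})$.

**Proposition 2.** *For sufficiently small $\nu$,*

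$$\int_0^\infty Q\big(a_{r_*}\le a<a_{r_0},\ a\text{ not good}\big)\,\frac{da}a\le\frac{5K_1n}{\lambda}.$$

*Proof.* We first show that, for $y>0$,

$$Q(G_r>y\,a_r^-)\le 5K_1/y . \tag{3.6}$$

Cut $[0,\infty)$ into consecutive intervals $J_0,J_1,\dots$, each carrying $\int u^r_s\,ds=1/8$. Call a time $s$ bad if the event in (3.6) occurs after the shift $\pi_s$.

If $s\in J_i$ is bad, the part of $J_i$ to the right of $s$ has $dA$-mass at most

$$a_r^-\circ\pi_s\le y^{-1}G_r\circ\pi_s\le y^{-1}\int_{J_i\cup\dots\cup J_{i+4}}g^r_{s'}\,ds' .$$

Letting $s$ decrease to the infimum of the bad times in $J_i$, we get the same bound for the mass of all of them. The bad times in $[0,S]$ therefore have mass at most $5y^{-1}\int_0^{S+1/r}g_s^r\,ds$. Take expectations, use (3.3) and (3.4), and let $S\to\infty$. This gives (3.6).

Integrating (3.6) over $y\ge\lambda$ with the measure $dy/y$ yields

$$E_Q\ln_+\frac{G_r}{\lambda a_r^-}\le\frac{5K_1}{\lambda}. \tag{3.7}$$

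Now suppose that $a_{r_*}\le a<a_{r_0}$. The smallest dyadic $r>r_*$ with $a<a_r$ satisfies $a\ge a_{r/2}\ge a_r^-$. If $a$ is not good, then $a$ lies in $[a_r^-,G_r/\lambda)$. The $da/a$-measure of this interval is the logarithm in (3.7), and there are at most $n$ values of $r$. ∎

## 4. Fluctuations of the dissipation clock

### 4.1 Large excursions

A Brownian motion can make an arbitrarily large excursion. A particle confined to one eddy, on the other hand, sees only the values of the scalar present in that eddy. Hence a large excursion of $B$ has to take a long time.

To make this precise, let $X'$ coincide with $X$ for $s\le0$ and continue with an independent noise $W'$. Primes denote quantities computed along $X'$. Both trajectories have the same law under $Q$.

**Proposition 3.** *Fix $r_*$ and $\lambda$. As $\nu\to0$, uniformly in $0<a\le\mu^2/\lambda$,*

$$Q\big(T(a/2)>T'(a)\big)\ge e^{-98\lambda}\,Q(a\text{ good})-o(1).$$

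*Proof.* Let $N$ be the event that $\sqrt{2\nu}\,|W_s|\ge r_*/4$ for some $s\le1/r_*$. Define $N'$ likewise. By Doob's inequality both have probability $O(\nu)$.

Condition on the fields and on $X'$. Suppose that $a$ is good for $X'$ and that $N'$ does not occur. Take the smallest $r$ satisfying (3.5).

The interval $[\tau'_r(1/4),\tau'_r(1/2)]$ carries a quarter of a turnover. Let $s_1$ be the first time in it at which $\Theta_r^2+\nu\|\theta\|_\infty^2$ attains its minimum along $X'$. The definition of $G_r$ and (3.5) give

$$\Theta_r(-s_1,X'_{s_1})^2+\nu\|\theta(-s_1)\|_\infty^2\le4\lambda a,\qquad \int_0^{s_1}\|f(-s)\|_\infty ds\le\frac{\lambda a}{\mu}\le\sqrt{\lambda a}. \tag{4.1}$$

Moreover $T'(a)\le s_1\le1/r_*$. Under the conditioning, $s_1$ is not random.

Lift both trajectories to $\mathbb R^d$. As long as $|X-X'|\le r$ and $s\le s_1$, the difference of their drifts integrates to at most

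$$\int_0^{s_1}U_r(-s,X'_s)\,ds\le r/2 .$$

Outside $N$ the noises contribute less than $r/2$. So outside $N$ we have $|X-X'|<r$ up to time $s_1$.

Put $c=\theta(-s_1,X'_{s_1})-\theta(0,X_0)$. Equations (3.1) and (4.1) imply

$$|M_{s_1}-c|\le\sqrt{\lambda a}\,\big(3+4\nu^{-1/2}1_N\big).$$

The conditional mean of $M_{s_1}$ vanishes, so $|c|\le\sqrt{\lambda a}\,(3+O(\sqrt\nu))$. It follows that the conditional mean of $(M_{s_1}-6\sqrt{\lambda a})_+$ is $\sqrt{\lambda a}\,O(\sqrt\nu)$. By Doob's inequality, the event

$$\sup_{0\le s\le s_1}M_s\ge7\sqrt{\lambda a} \tag{4.2}$$

has conditional probability $O(\sqrt\nu)$.

Under the same conditioning $B$ is a standard Brownian motion. It exceeds $7\sqrt{\lambda a}$ before $a/2$ with probability at least $e^{-98\lambda}$, because a standard Gaussian exceeds $x\ge2$ with probability at least $e^{-x^2}$. If this happens and (4.2) does not, then $T(a/2)>s_1\ge T'(a)$. Averaging over the conditioning completes the proof. ∎

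### 4.2 Growth of entropy

For $0<\vartheta\le1$ and $b>0$ define

$$H(b)=E_Q\ln\Big(\frac{T(b)}b+\vartheta\Big).$$

Jensen's inequality and (3.2) give

$$\ln\vartheta\le H(b)\le\ln2 . \tag{4.3}$$

**Proposition 4.** *Fix $r_*$ and $\lambda$. As $\nu\to0$, uniformly in $0<2b\le\mu^2/\lambda$,*

$$H(2b)-H(b)\ge\frac1{600}\Big[\frac{e^{-98\lambda}}3\,Q(2b\text{ good})-2\,Q\big(T(b)<\vartheta b\big)\Big]-o(1).$$

*Proof.* Put $T_i=T(ib)-T((i-1)b)$. This sequence is stationary by Proposition 1, and $T_0'=T_0$.

Call two positive numbers *uneven* if the larger exceeds $5/4$ times the smaller. If none of the pairs $(T_0,T_1)$, $(T_0,T_1')$, $(T_1',T_2')$ is uneven, then

$$T(b)=T_1\le\tfrac{25}{16}T_1'<\tfrac95T_1'\le T_1'+T_2'=T'(2b).$$

Each of these pairs has the law of $(T_1,T_2)$. Proposition 3 therefore gives

$$Q(T_1,T_2\text{ uneven})\ge\tfrac13e^{-98\lambda}Q(2b\text{ good})-o(1).$$

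With $x_i=T_i/b+\vartheta$, stationarity gives

$$H(2b)-H(b)=E_Q\ln\frac{x_1+x_2}{2\sqrt{x_1x_2}} .$$

The logarithm is non-negative. If $T_1,T_2$ are uneven and both are at least $\vartheta b$, the ratio of the larger $x_i$ to the smaller is at least $9/8$. The logarithm is then at least $\frac12\ln\frac{289}{288}>\frac1{600}$. ∎

## 5. Structure functions

Suppose that the hypotheses of the Theorem hold and that (2.3) fails. Lowering $\beta$ if necessary, we may assume

$$0<\sigma\equiv1-\alpha-2\beta<\delta\chi .$$

Choose $\eta$ with $\sigma/\chi<\eta<\delta$, and put

$$\gamma=\eta\chi-\sigma,\qquad k=2\beta-\frac{2\eta}p-\gamma .$$

Since $\delta<(1-\alpha)/100$, we have

$$0<\gamma<\eta,\qquad \beta-\frac\eta p\ge\gamma,\qquad\frac{1-\alpha}2\le k\le1 .$$

### 5.1 The flux estimate

We say that an event depending on $r$ is *likely* if the $Q$-probability of its complement tends to zero when first $\nu\to0$, in the sense of $\limsup$, and then $r\to0$.

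**Proposition 5.** *With $a=r^k$, it is likely that*

$$a_r\le a\qquad\text{and}\qquad T(a)\ge a^{1+\eta/k}.$$

*Proof.* Let a bar denote convolution with a smooth probability density $\varphi_r(h)=r^{-d}\varphi(h/r)$ supported in $|h|\le r$. The small-scale part $w=\theta-\bar\theta$ solves

$$\partial_tw+v\cdot\nabla w-\nu\Delta w=F\equiv f-\bar f+R,\qquad R=\int\nabla\varphi_r(h)\cdot\delta_{-h}v\;\delta_{-h}\theta\;dh .$$

The expression for $R$ uses incompressibility. Put

$$V=(\operatorname{av}_r|\delta_hv|^m)^{1/m},\qquad Z=(\operatorname{av}_r|\delta_h\theta|^p)^{1/p}.$$

Then $V\le U_r$, $|w|\le C_0Z$ and $|R|\le CVZ/r$.

Set $\ell=r^{\beta-\eta/p}$, so that $a=\ell^2r^{-\gamma}$. Let $\mathcal E$ be the set where $Z>\ell$ or $V>r^{\alpha-\eta/m}$. For small $\nu$, the assumed bounds on the structure functions give $\langle1_{\mathcal E}\rangle\le Cr^\eta$. Hölder's inequality then yields

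$$r^{-1}\langle VZ^21_{\mathcal E}\rangle\le Cr^{\gamma},\qquad\langle|R|1_{\mathcal E}\rangle\le Cr^\gamma/\ell . \tag{5.1}$$

We first show that $w$ is small where the dissipation occurs. Take an even $C^2$ function $\psi$ that vanishes on $[-C_0\ell,C_0\ell]$, with $0\le\psi''\le1$ and with $\psi''=1$ beyond $2C_0\ell$. Then $|\psi'(w)|\le C_0Z1_{\mathcal E}$. Stationarity of $\langle\psi(w)\rangle$ gives

$$\nu\langle\psi''(w)|\nabla w|^2\rangle=\langle\psi'(w)F\rangle\le Cr^\gamma+C\langle Z\|f\|_\infty\rangle\le Cr^\gamma .$$

At fixed $r$ we have $\nu\langle|\nabla\bar\theta|^2\rangle\to0$. Hence

$$Q(|w_0|>2C_0\ell)\le4\nu\langle\psi''(w)|\nabla w|^2\rangle+4\nu\langle|\nabla\bar\theta|^2\rangle\le Cr^\gamma+o(1). \tag{5.2}$$

By Proposition 1, the same bound holds for $w_{T(a)}$.

Itô's formula for $w$ along the trajectory gives

$$B_a=w_{T(a)}-w_0+\int_0^{T(a)}F_s\,ds+\bar M_{T(a)}, \tag{5.3}$$

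where $d\bar M=\sqrt{2\nu}\,(\nabla\bar\theta)_s\cdot dW$. By (3.2) and (5.1),

$$E_Q\bar M_{T(a)}^2=o(1),\qquad E_Q\int_0^{T(a)}\big(|f-\bar f|+|R|1_{\mathcal E}\big)_s\,ds\le Ca+Car^\gamma/\ell\le C\ell .$$

Together with (5.2), this controls everything on the right of (5.3) except the integral of $R1_{\mathcal E^c}$. It is likely that those terms add up to at most $\ell r^{-\gamma/8}$ in absolute value.

On the left, $B_a$ is Gaussian with standard deviation $\ell r^{-\gamma/2}$. So it is likely that $|B_a|\ge\ell r^{-\gamma/4}$. Outside $\mathcal E$ we have $|R|\le C\ell V/r$. It is therefore likely that

$$\int_0^{T(a)}(V1_{\mathcal E^c})_s\,ds\ge c\,r^{1-\gamma/4}\ge r . \tag{5.4}$$

Since $V\le U_r$, inequality (5.4) implies $T(a)\ge\tau_r(1)$, and so $a_r\le a$. Since $V\le r^{\alpha-\eta/m}$ outside $\mathcal E$, it also implies

$$\frac{T(a)}a\ge r^{1-\alpha+\eta/m-k}=r^\eta=a^{\eta/k}. \qquad ∎$$

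### 5.2 Proof of the Theorem

Choose

$$\lambda=\frac{100K_1}k,\qquad r_*=2^{-n},\qquad a_*=r_*^k,\qquad\vartheta=(a_*/2)^{\eta/k}.$$

We consider the levels $a\in I=[a_*,\sqrt{a_*}]$. The $da/a$-measure of $I$ is

$$\Lambda=\tfrac12kn\ln2 .$$

We let $\nu\to0$ first and $n\to\infty$ afterwards. For large $n$, the condition $a\le\mu^2/\lambda$ holds throughout $I$.

By Proposition 5, $Q(a_{r_*}\le a_*)\to1$. At the other end, $a_{r_0}\le\sqrt{a_*}$ implies $\tau_{r_0}(1/4)\le T(\sqrt{a_*})$. So (3.2) gives

$$Q(a_{r_0}\le\sqrt{a_*})\le4\sqrt{a_*}\,\langle u^{r_0}\rangle\to0 .$$

The bound in Proposition 2 equals $kn/20<\Lambda/6$. Consequently, for large $n$ and small $\nu$,

$$\int_IQ(a\text{ good})\,\frac{da}a\ge\frac\Lambda2 . \tag{5.5}$$

For $2b\in I$ we have $b^{\eta/k}\ge\vartheta$. Proposition 5 and Fatou's lemma give

$$\limsup_{\nu\to0}\int_{2b\in I}Q\big(T(b)<\vartheta b\big)\frac{db}b=o(\Lambda). \tag{5.6}$$

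Now integrate Proposition 4 over $2b\in I$ with the measure $db/b$. The left side telescopes, and by (4.3) it is at most

$$\ln2\cdot\ln\frac2\vartheta\le\frac{2\eta}k\Lambda+O(1).$$

By (5.5) and (5.6), the right side is at least $e^{-98\lambda}\Lambda/3600-o(\Lambda)$. Dividing by $\Lambda$ and letting $n\to\infty$, we obtain

$$\eta\ge\frac{k\,e^{-98\lambda}}{7200}\ge\frac{1-\alpha}{14400}\exp\Big(-\frac{19600K_1}{1-\alpha}\Big)\ge\delta .$$

This contradicts $\eta<\delta$ and proves the Theorem. ∎

### 5.3 Anomalous exponents

**Corollary 1.** *Consider a cascade with $K<\infty$.*

*(a) If the velocity is rough, in the sense that $\zeta_3^v<3$, then for all $p>3$*

$$\zeta_p^v+2\zeta_p^\theta\le p-\delta(p-3),\qquad\delta=\delta(K,\zeta^v_3/3).$$

*(b) If the velocity scales normally, $\zeta^v_m=m\alpha$ for all $m$ with some $\alpha<1$, then for all $p>2$*

$$\zeta^\theta_p\le\frac{1-\alpha}2\,p-\frac\delta2\,(p-2),\qquad\delta=\delta(K,\alpha).$$

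*(c) For the surface quasi-geostrophic equation, where $d=2$ and $v=\nabla^\perp(-\Delta)^{-1/2}\theta$, for all $p>3$*

$$\zeta^\theta_p\le\frac p3-\frac\delta3\,(p-3),\qquad\delta=\delta(K,1/3).$$

*Proof.* The Theorem applies to any $\alpha<\zeta^v_m/m$ and $\beta<\zeta^\theta_p/p$ in its range. The value zero is always admissible, by the moment bounds. Note also that $\delta(K,\alpha)$ decreases with $\alpha$.

For (a), take $m=p$ and use $\zeta^v_p/p\le\zeta_3^v/3$, which follows from Jensen's inequality. For (b), let $m\to\infty$. For (c), the Riesz transforms are bounded on $L^p$ and commute with translations, so $S_p^v\le CS_p^\theta$. We may thus take $m=p$ and $\alpha=\beta\le1/3$. ∎

Let us restore the integral scale. When the structure functions obey power laws, (a) says that the dimensionless combination

$$\frac{S_p^v\,(S_p^\theta)^2}{(\epsilon r)^p}$$

grows at least like $(L/r)^{\delta(p-3)}$. It has no limit as $L\to\infty$. This is the kind of infrared divergence that, in [2], made a renormalization necessary.

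For normal scaling at high order, the hypothesis on $K$ is automatic.

**Corollary 2.** *Let $\alpha,\beta>0$ with $\alpha+2\beta=1$, and let $m>d/\alpha$ and $p>d/\beta$. No cascade satisfies*

$$\operatorname{av}_r\langle|\delta_hv|^m\rangle\le Cr^{m\alpha},\qquad\operatorname{av}_r\langle|\delta_h\theta|^p\rangle\le Cr^{p\beta}$$

*uniformly in $r$ and $\nu$. In particular, no surface quasi-geostrophic cascade obeys the Kolmogorov bound $Cr^{p/3}$ in this sense for any $p>6$.*

*Proof.* Let $\theta_j=\varphi_{r_j}*\theta$ with $r_j=2^{-j}r$. For $|y-x|\le r$,

$$|\theta_{j+1}(y)-\theta_j(y)|^p\le C\,2^{jd}\,r^{-d}\int_{|x'-x|\le2r}\operatorname{av}_{2r_j}|\delta_h\theta(x')|^p\,dx' .$$

The oscillation of $\varphi_r*\theta$ on the same ball is at most $C\operatorname{av}_{2r}|\delta_h\theta(x)|$. Summing over $j$ gives

$$\langle\Theta_r^p\rangle^{1/p}\le Cr^\beta\sum_{j\ge0}2^{-j(\beta-d/p)}\le Cr^\beta .$$

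Similarly $\langle U_r^m\rangle^{1/m}\le Cr^\alpha$. We have $1/m+2/p<1/d$, so $\chi>0$, and Hölder's inequality gives $K<\infty$. The Theorem now contradicts $\alpha+2\beta=1$. ∎

## 6. Conclusions

We have shown that anomalous scaling of an advected scalar does not depend on the features that make Kraichnan's model soluble. It follows from incompressibility, a persistent dissipation and the third-order bound $K<\infty$, for any rough velocity.

The mechanism is the same on all scales. Timed by its own dissipation, the scalar along a trajectory is a Brownian motion up to the small effect of the source, and it has Gaussian excursions. The third-order bound says that a typical eddy does not contain scalar differences large enough to accommodate them. A particle making such an excursion must wait until it has left the eddy. These waiting periods occur on a positive fraction of the scales, and their effects accumulate into a power of $L/r$.

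Several questions remain. The value of $\delta$ is far too small to be compared with measurements, although the examples of [9] suggest that it cannot be made independent of $K$. We do not know whether the suprema in (2.2) may be replaced by ordinary increments. Finally, the argument does not cover the Navier–Stokes velocity itself, because the pressure gradient enters the analogue of (3.1) at the same order as the martingale.
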